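# A short proof of lower semicontinuity for perimeter functionals with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that the functional $P(E)+\mu_+(E^1)-\mu_-(E^+)$ is lower semicontinuous when the measures $\mu_\pm$ satisfy a sharp small-volume isoperimetric condition. His proof uses capacity theory and fine approximation of $BV$ functions. We prove the full theorem by applying the coarea formula to a cut-off of $1_{A_k}-1_A$. One argument handles both measure terms and all three cases of the theorem.

## 1. The theorem

All sets are Lebesgue measurable subsets of $\mathbb R^n$, $n\ge1$. We write $|E|$ for volume, $E^c$ for the complement, and $B_R$ for the open ball of radius $R$ about the origin. Let $E^1$ be the set of points where $E$ has density $1$, and $E^+$ the set of points where $E$ has positive upper density. Both are Borel sets.

The perimeter measure of $E$ is $P(E,\cdot)=|D1_E|$, and $P(E)=P(E,\mathbb R^n)$. Let $\mathcal{BV}$ be the class of sets with $|E|+P(E)<\infty$. We say that $A_k\to A$ *locally in measure* if $|(A_k\Delta A)\cap B_R|\to0$ for every $R$.

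A non-negative Radon measure $\mu$ on $\mathbb R^n$, possibly infinite, satisfies the *small-volume isoperimetric condition with constant $1$* if for every $\varepsilon>0$ there is $\delta>0$ such that
$$
\mu(G^+)\le P(G)+\varepsilon\qquad\text{whenever }|G|<\delta. \tag{IC}
$$

**Theorem 1** (Schmidt [S, Theorems 1.2 and 4.1]). *Let $\mu_+$ and $\mu_-$ be non-negative Radon measures on $\mathbb R^n$ that satisfy* (IC). *Then*
$$
\mathcal F(E)=P(E)+\mu_+(E^1)-\mu_-(E^+)
$$
*is finite on $\mathcal{BV}$. Moreover,*
$$
\liminf_{k\to\infty}\mathcal F(A_k)\ge\mathcal F(A)
$$
*in each of the following cases.*

**(a)** *The measure $\mu_-$ is finite, and $A_k\to A$ locally in measure.*

**(b)** *The sets $A_k,A$ lie in $\mathcal{BV}$, $A_k\to A$ locally in measure, and for every $\varepsilon>0$ there is $R$ such that $\mu_-(G^+)\le P(G)+\varepsilon$ whenever $|G\cap B_R|=0$ and $|G|<\infty$.*

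**(c)** *The sets $A_k,A$ lie in $\mathcal{BV}$, and $|A_k\Delta A|\to0$.*

### Previous work

Schmidt's proof rests on a "good exterior approximation" [S, Lemma 4.4]. This is a set $S$ of finite perimeter whose interior contains $A^+$, such that $\mu(\overline S\setminus A^+)$ and $\liminf_k P(S,A_k^+)$ are small. Its construction uses:

- $1$-capacity and quasi-continuity of Sobolev functions [FZ];
- the perimeter formula for capacity and quasi-semicontinuity of $BV$ functions [CDLP];
- monotone $\mathcal H^{n-1}$-a.e. approximation by Sobolev functions [DM].

The two measure terms are then treated separately and recombined. Cases (a) and (b) need further localization arguments [S, Propositions 4.5 and 4.6, Lemma 4.7].

Ficola and Schmidt [FS, Section 6] later extended the semicontinuity result to signed isoperimetric conditions, in their work on anisotropic total variation. Independently of [S], Leonardi and Comi [LC] proved a non-parametric analogue. It assumes an isoperimetric constant below $1$ and a particular structure of the measure. I know of no earlier proof of Theorem 1 that avoids capacity theory and fine approximation.

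### What is new

The theorem is Schmidt's; the contribution here is its proof. We construct no exterior approximation, use none of the tools listed above, and use no result from [S].

The main observation is that the perimeter of $A$ lives on $A^+\setminus A^1$, whereas passing from $A$ to $A_k$ can lower the measure terms only outside this set. So we choose a compact subset of $A^+\setminus A^1$ carrying almost all the perimeter of $A$. Near it, ordinary semicontinuity of the perimeter suffices. Away from it, $A$ has almost no perimeter, and (IC) bounds the drop in the measure terms by the perimeter of $A_k$.

Two ingredients have precedents. Integrating an isoperimetric condition over level sets is classical; see [MZ], and also [LC] and [S, Theorem 7.6]. Separating mutually singular measures by open sets is used in [S, Proposition 7.4] for another purpose, namely to show that their sum inherits (IC).

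Sections 2 and 3 contain the complete proof. Section 4 shows that the same argument covers open domains, Dirichlet conditions and signed isoperimetric conditions.

## 2. One inequality

Besides the regularity of Radon measures and the product rule with a smooth factor, we use three textbook facts. Here $\Omega\subset\mathbb R^n$ is open.

- **(F1) Semicontinuity of perimeter** [AFP, Proposition 3.38]. If $A_k\to A$ locally in measure, then $P(A,\Omega)\le\liminf_kP(A_k,\Omega)$.
- **(F2) Coarea formula** [AFP, Theorem 3.40]. If $u\in BV_{\rm loc}(\Omega)$, then $|Du|(\Omega)=\int_{\mathbb R}P(\{u>t\},\Omega)\,dt$.
- **(F3) Density at the boundary** [AFP, Theorems 3.59 and 3.61]. If $P(A,\Omega)<\infty$, then $A$ has density $1/2$ at $P(A,\cdot)$-almost every point of $\Omega$. In particular, $P(A,\cdot)$ is concentrated on $A^+\setminus A^1$.

For sets $A$ and $E$, define the *loss measure* on Borel sets $X$ by
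$$
\nu_{A,E}(X)=\mu_-\big(X\cap(E^+\setminus A^+)\big)+\mu_+\big(X\cap(A^1\setminus E^1)\big).
$$
Directly from the definition,
$$
\nu_{A,E}\le\mu_++\mu_-\qquad\text{and}\qquad \nu_{A,E}(A^+\setminus A^1)=0. \tag{1}
$$

**Lemma 2.** *Let $A$ and $E$ have finite perimeter, let $\eta:\mathbb R^n\to[0,1]$ be smooth, and let $\varepsilon>0$. Suppose that*
$$
\mu_\pm(G^+)\le P(G)+\varepsilon\qquad\text{for all }G\subset(E\Delta A)\cap\{\eta>0\}.
$$
*Then*
$$
\int\eta\,d\nu_{A,E}\le\int\eta\,d|D1_E|+\int\eta\,d|D1_A|+\int_{E\Delta A}|\nabla\eta|\,dx+2\varepsilon .
$$

*Proof.* Put $u=\eta\,(1_E-1_A)$. For $0<t<1$ let
$$
G_t=\{u>t\}=(E\setminus A)\cap\{\eta>t\},\qquad H_t=\{u\le-t\}=(A\setminus E)\cap\{\eta\ge t\}.
$$
The set $E\setminus A$ has positive upper density at every point of $E^+\setminus A^+$. Likewise, $A\setminus E$ has positive upper density at every point of $A^1\setminus E^1$. Since $\{\eta>t\}$ is open, this gives the first inequality in
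$$
\nu_{A,E}(\{\eta>t\})\le\mu_-(G_t^+)+\mu_+(H_t^+)\le P(\{u>t\})+P(\{u>-t\})+2\varepsilon .
$$
The second follows from the hypothesis and $P(H_t)=P(H_t^c)$. Integrating over $t\in(0,1)$ and using (F2), we get
$$
\int\eta\,d\nu_{A,E}\le|Du|(\mathbb R^n)+2\varepsilon .
$$
The product rule $Du=\eta\,D1_E-\eta\,D1_A+(1_E-1_A)\nabla\eta\,dx$ finishes the proof. ∎

## 3. Proof of Theorem 1

For each $R>0$ fix $\chi_R\in C_c^\infty(\mathbb R^n;[0,1])$ with $\chi_R=1$ on $B_R$.

**Finiteness.** Let $E\in\mathcal{BV}$. Take $\delta$ such that (IC) holds for both measures with $\varepsilon=1$, and choose $R$ with $|E\setminus B_R|<\delta$. Lemma 2, applied with $\eta=1-\chi_R$ to the pairs $(\emptyset,E)$ and $(E,\emptyset)$, gives
$$
\int_{E^+}(1-\chi_R)\,d\mu_-<\infty,\qquad\int_{E^1}(1-\chi_R)\,d\mu_+<\infty .
$$
Both measures are finite on the support of $\chi_R$, so $\mathcal F(E)$ is finite.

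We now prove semicontinuity.

**Step 1: Reductions.** We may assume that $\mu_+$ is finite. Indeed, restricting $\mu_+$ to $B_r$ preserves (IC) and gives functionals $\mathcal F_r\le\mathcal F$ with $\mathcal F_r(A)\uparrow\mathcal F(A)$ as $r\to\infty$.

We may also assume that $A_k$ and $A$ have finite perimeter. This needs comment only in case (a). There, unless $\liminf_k\mathcal F(A_k)=+\infty$, we pass to a subsequence that realizes the lower limit and has bounded perimeters. Then $P(A)<\infty$ by (F1).

Write $\nu_k=\nu_{A,A_k}$. All terms are now finite, and
$$
\mathcal F(A_k)-\mathcal F(A)\ge P(A_k)-P(A)-\nu_k(\mathbb R^n). \tag{2}
$$

**Step 2: Choice of a radius.** Fix $\varepsilon>0$. There is $R$ such that, for all large $k$,
$$
\mu_\pm(G^+)\le P(G)+\varepsilon\qquad\text{for all }G\subset(A_k\Delta A)\setminus B_R. \tag{3}
$$
For a finite measure $\mu$ it suffices to have $\mu(B_R^c)\le\varepsilon$, because $G^+\subset B_R^c$. This covers $\mu_+$, and also $\mu_-$ in case (a). In case (b), the inequality for $\mu_-$ is assumed, since $|A_k\Delta A|<\infty$. In case (c), it follows from (IC), since $|A_k\Delta A|\to0$.

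**Step 3: Separating the perimeter from the loss.** By (F3) and regularity, there are a compact set $K\subset A^+\setminus A^1$ and a bounded open set $U\supset K$ with
$$
P(A,K^c)<\varepsilon,\qquad(\mu_++\mu_-)(U\setminus K)<\varepsilon .
$$
Choose a smooth $\eta:\mathbb R^n\to[0,1]$ that equals $1$ outside $U$ and vanishes on an open set $V\supset K$. By these choices and (1),
$$
P(A,V^c)<\varepsilon,\qquad\nu_k(U)<\varepsilon\quad\text{for every }k. \tag{4}
$$

**Step 4: Conclusion.** Split $\eta=\eta_1+\eta_2$, where $\eta_1=\eta\chi_R$ and $\eta_2=\eta(1-\chi_R)$. For large $k$, Lemma 2 applies to the pair $(A,A_k)$ with each of these functions. For $\eta_1$ this follows from (IC), because $|(A_k\Delta A)\cap\operatorname{spt}\chi_R|\to0$. For $\eta_2$ it follows from (3).

Both gradients $\nabla\eta_i$ are bounded and compactly supported, so $\int_{A_k\Delta A}|\nabla\eta_i|\,dx\to0$. Adding the two inequalities from the lemma gives, as $k\to\infty$,
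$$
\int\eta\,d\nu_k\le P(A_k,V^c)+P(A,V^c)+4\varepsilon+o(1).
$$
Hence, by (4),
$$
\nu_k(\mathbb R^n)\le\nu_k(U)+\int\eta\,d\nu_k\le P(A_k,V^c)+6\varepsilon+o(1).
$$
Insert this in (2), and use (F1) on $V$ and then (4):
$$
\liminf_k\mathcal F(A_k)-\mathcal F(A)\ \ge\ \liminf_kP(A_k,V)-P(A)-6\varepsilon\ \ge\ -P(A,V^c)-6\varepsilon\ \ge\ -7\varepsilon .
$$
Since $\varepsilon>0$ is arbitrary, Theorem 1 is proved. ∎

## 4. Two complements

This section is not needed for Theorem 1.

### Open domains and Dirichlet conditions

For open $\Omega\subset\mathbb R^n$, put $\mathcal F_\Omega(E)=P(E,\Omega)+\mu_+(E^1)-\mu_-(E^+)$ whenever this is not of the form $\infty-\infty$.

**Proposition 3.** *Let $\mu_\pm$ be as in Theorem 1, with $\mu_\pm(\Omega^c)=0$. Let $A_k\to A$ locally in measure. Assume that these sets have finite perimeter in $\Omega$ and that $\mathcal F_\Omega$ is defined on them. Suppose that for every $\varepsilon>0$ there is $R$ such that, for all large $k$,*
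$$
\mu_-(G^+)\le P(G,\Omega)+\varepsilon\qquad\text{for all }G\subset(A_k\Delta A)\setminus B_R. \tag{5}
$$
*Then $\liminf_k\mathcal F_\Omega(A_k)\ge\mathcal F_\Omega(A)$.*

*Proof.* If $\mu_-(A^+)=\infty$, the right side is $-\infty$. Otherwise reduce to finite $\mu_+$ as in Step 1. Repeat the proofs of Lemma 2 and Theorem 1 with all perimeters and integrals taken in $\Omega$, and with $U\subset\Omega$. Inequality (2) still holds, possibly with both sides equal to $-\infty$. Condition (5) supplies (3) for $\mu_-$.

The only new point is that (IC) involves $P(G)$ instead of $P(G,\Omega)$. Choose $\psi\in C_c^\infty(\Omega;[0,1])$ with
$$
\int(1-\psi)\chi_R\,d(\mu_++\mu_-)<\varepsilon,
$$
and use $\psi\eta_1$ in place of $\eta_1$. Every $G\subset\{\psi>0\}$ has $P(G)=P(G,\Omega)$, so the lemma applies for large $k$. The omitted term $\int(1-\psi)\eta_1\,d\nu_k$ is less than $\varepsilon$. The final bound becomes $-8\varepsilon$. ∎

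This gives the semicontinuity inequalities of two further theorems in [S], whenever both sides are defined. In each, infinite perimeters can occur only when $\mu_-$ is finite, and are handled as in Step 1.

- **Arbitrary open sets** [S, Theorem 9.6]. Intersect all sets with $\Omega$. This leaves $\mathcal F_\Omega$ unchanged and turns local convergence in $\Omega$ into local convergence in $\mathbb R^n$. Each of the three alternative hypotheses there gives (5), exactly as in Step 2.
- **Dirichlet classes** [S, Theorem 6.1]. Here the sets agree outside an open set $D$, the measures are concentrated on $\overline D$, and the perimeter term is $P(\cdot,\overline D)$. Take an open $\Omega\supset\overline D$ in which one of the sets has finite perimeter; if there is none, both sides are $+\infty$. On these sets, $P(\cdot,\Omega)$ and $P(\cdot,\overline D)$ differ by a fixed finite constant. Also $P(G,\Omega)=P(G)$ for $G\subset D$, so Step 2 again gives (5).

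### Signed isoperimetric conditions

The proof also allows cancellation between $\mu_+$ and $\mu_-$, of the kind studied by Ficola and Schmidt [FS].

**Proposition 4.** *Let $\mu_\pm$ be finite non-negative Radon measures on $\mathbb R^n$. Suppose that for every $\varepsilon>0$ there is $\delta>0$ such that $|G|<\delta$ implies*
$$
\mu_-(G^+)-\mu_+(G^1)\le P(G)+\varepsilon,\qquad\mu_+(G^+)-\mu_-(G^1)\le P(G)+\varepsilon. \tag{6}
$$
*Then $\mathcal F$ is lower semicontinuous under local convergence in measure.*

*Proof.* Use the finite signed measure
$$
\tilde\nu_{A,E}=(1_{E^+}-1_{A^+})\,\mu_-+(1_{A^1}-1_{E^1})\,\mu_+\ \le\ \nu_{A,E}.
$$
The level sets in Lemma 2 also satisfy
$$
G_t^1\subset(E^1\setminus A^1)\cap\{\eta\ge t\},\qquad H_t^1\subset(A^+\setminus E^+)\cap\{\eta\ge t\}.
$$
For all but countably many $t$ we have $\mu_\pm(\{\eta=t\})=0$, and then
$$
\tilde\nu_{A,E}(\{\eta>t\})\le\big[\mu_-(G_t^+)-\mu_+(G_t^1)\big]+\big[\mu_+(H_t^+)-\mu_-(H_t^1)\big].
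$$
Thus Lemma 2 holds for $\tilde\nu_{A,E}$, with the inequalities (6) in its hypothesis.

With $\tilde\nu_k=\tilde\nu_{A,A_k}$ in place of $\nu_k$, inequality (2) becomes an equality. Condition (3) holds because both measures are finite, and it implies (6) for the same sets $G$. Finally,
$$
\tilde\nu_k(\mathbb R^n)\le\nu_k(U)+\int\eta\,d\tilde\nu_k,
$$
so Steps 3 and 4 go through unchanged. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[CDLP] M. Carriero, G. Dal Maso, A. Leaci, E. Pascali, Relaxation of the non-parametric Plateau problem with an obstacle, *J. Math. Pures Appl.* 67 (1988), 359–396.

[DM] G. Dal Maso, On the integral representation of certain local functionals, *Ricerche Mat.* 32 (1983), 85–113.

[FS] E. Ficola, T. Schmidt, Lower semicontinuity and existence results for anisotropic TV functionals with signed measure data, arXiv:2404.07631.

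[FZ] H. Federer, W. P. Ziemer, The Lebesgue set of a function whose distribution derivatives are $p$-th power summable, *Indiana Univ. Math. J.* 22 (1972), 139–158.

[LC] G. P. Leonardi, G. E. Comi, The prescribed mean curvature measure equation in non-parametric form, arXiv:2302.10592.

[MZ] N. G. Meyers, W. P. Ziemer, Integral inequalities of Poincaré and Wirtinger type for BV functions, *Amer. J. Math.* 99 (1977), 1345–1360.

[S] T. Schmidt, Isoperimetric conditions, lower semicontinuity, and existence results for perimeter functionals with measure data, arXiv:2302.13396. Numbering follows the version dated October 25, 2024.
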